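\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde z}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nb}{Remark}

\begin{document}

\title{Soliton resolution for quasilinear equivariant wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L72, 35B40, 76A15}
\keywords{variational wave equation, nematic liquid crystals, wave maps, soliton resolution}

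\begin{abstract}
We study the equivariant inertial motion of a nematic director field in the plane, with arbitrary Frank constants. The equation is an energy critical, quasilinear generalization of the corotational wave map equation. For all data of finite energy we construct global generalized solutions, as limits of conservative solutions outside a shrinking core. We prove that each of them decomposes, as $t\to+\infty$ and continuously in time, into decoupled stationary bubbles, outgoing radiation of vanishing amplitude, and a remainder whose energy norm tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

When viscosity and flow are neglected, the director $n\in\mathbb S^2$ of a nematic liquid crystal is a critical point of the action
\[
\frac12\iint \Big(|\partial_t n|^2-K_1(\operatorname{div}n)^2-K_2(n\cdot\operatorname{curl}n)^2-K_3|n\times\operatorname{curl}n|^2\Big)dx\,dt,
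\]
where $K_1,K_2,K_3>0$ are the Frank constants \cite{HS,GHZ}. Normalize $K_1=1$, and consider fields $n=\sin\psi(t,r)\,e_r+\cos\psi(t,r)\,e_3$ in cylindrical coordinates. Then $\psi$ solves
\begin{equation}\label{qwm}\tag{QWM}
\psi_{tt}-c(\psi)\big(c(\psi)\psi_r\big)_r-\frac{c(\psi)^2}{r}\psi_r+\frac{\sin\psi\cos\psi}{r^2}=0,
\end{equation}
with $c(\psi)^2=\cos^2\psi+K_3\sin^2\psi$. We only assume that
\begin{enumerate}
\item[(A)] $c$ is smooth, positive, even and $\pi$-periodic, and $c(0)=1$.
\end{enumerate}

Write $\vec\psi=(\psi,\psi_t)$. The energy and the associated norm are
\begin{align*}
E(\vec\psi)&=\frac12\int_0^\infty\Big(\psi_t^2+c(\psi)^2\psi_r^2+\frac{\sin^2\psi}{r^2}\Big)r\,dr,\\
\|(\phi_0,\phi_1)\|^2_{H\times L^2(I)}&=\int_I\Big((\partial_r\phi_0)^2+\frac{\phi_0^2}{r^2}+\phi_1^2\Big)r\,dr,
\end{align*}
and $I$ is omitted if $I=(0,\infty)$. Both are invariant under $\psi\mapsto\psi(t/\lambda,r/\lambda)$, as is the equation. The solution $Q$ of
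\[
r\,c(Q)\,Q'=\sin Q,\qquad Q(1)=\pi/2,
\]
increases from $0$ to $\pi$. It is a stationary solution of \eqref{qwm}, with energy $E(Q)=\int_0^\pi c(s)\sin s\,ds$. For nematics, it is the escaped profile of Cladis and Kl\'eman \cite{CK}.

\medskip

If $c\equiv1$, \eqref{qwm} describes corotational wave maps into $\mathbb S^2$, and the large data dynamics are well understood. C\^ote \cite{C} obtained the decomposition into bubbles and radiation along a sequence of times; see also Jia and Kenig \cite{JK}. Duyckaerts, Kenig, Martel and Merle \cite{DKMM} proved it for all times, and Jendrej and Lawrie \cite{JL} did so in every equivariance class. These works rest on Strichartz estimates and on the stability of the flow in the energy space.

No such perturbation theory is available when $c$ is not constant. The wave speed then depends on the solution, and the gradient of a smooth solution can blow up away from the axis. This was found by Glassey, Hunter and Zheng \cite{GHZ} in one dimension; see \cite{DHW} for a radial model. In one dimension, Bressan and Zheng \cite{BZ} continued solutions past these singularities without loss of energy (see also \cite{HR}). To our knowledge, the long time behavior of large solutions of \eqref{qwm} has not been described for any non constant $c$, even along a sequence of times.

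\medskip

We obtain such a description for all times, with no restriction on the energy or on the ratio of the Frank constants. The solutions are defined as follows; details are in Section 2. Remove a core $\{r<\e\}$ and impose $\psi=0$ at $r=\e$. For smooth data, this problem has a global solution of Bressan--Zheng type, which we call \emph{regular}. A \emph{vanishing core solution} is any limit of regular solutions as $\e\to0$, the data converging in $H\times L^2$. At each time it comes with an energy measure $\cE_t$ on $(0,\infty)$.

\begin{thm}\label{th1}
Assume \textup{(A)}. Let $(\psi_0,\psi_1)$ have finite energy $E_0$, with $\psi_0(0)=0$ and $\psi_0(\infty)=\ell\in\pi\Z$. Vanishing core solutions with these data exist on $[0,+\infty)$.

For each such solution $\psi$, there are an integer $J\ge0$, signs $\iota_1,\dots,\iota_J\in\{\pm1\}$ with $\pi\sum_j\iota_j=\ell$, and scales $\lambda_j(t)\ge0$ with
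\[
\lambda_1(t)=o(t),\qquad \lambda_{j+1}(t)=o(\lambda_j(t)),
\]
such that
\begin{equation}\label{dec}
\vec\psi(t)=\Big(\ell+\sum_{j=1}^J\iota_j\big(Q(\cdot/\lambda_j(t))-\pi\big),\,0\Big)+(\phi_0(t),\phi_1(t))+\vec\zeta(t),
\end{equation}
and the following holds as $t\to+\infty$.
\begin{enumerate}
\item $\|\vec\zeta(t)\|_{H\times L^2}\to0$.
\item The radiation $(\phi_0,\phi_1)$ is supported in a zone $|r-t|\le\omega(t)$, with $\omega(t)=o(t)$, and
\[
\|\phi_0(t)\|_{L^\infty}+\|\phi_1(t)+\partial_r\phi_0(t)\|_{L^2(rdr)}\to0 .
\]
\item The energy of this zone, $\cE_t(\{|r-t|\le\omega(t)\})$, tends to $E_0-J\,E(Q)$.
\end{enumerate}
\end{thm}

\begin{nb}
The solution is followed through all its singularities, including the collapse of bubbles. The value $\lambda_j(t)=0$ stands for a bubble that is collapsed at time $t$; the corresponding term of \eqref{dec} is then zero.
\end{nb}

\begin{nb}
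A vanishing core solution is a generalized solution: it satisfies \eqref{qwm} with right-hand side $-c'(\psi)\,d/(r\,c(\psi))$, where $d\ge0$ is the energy defect measure. We do not prove that this term vanishes, nor that the limit is unique. Theorem \ref{th1} holds for every limit.
\end{nb}

\begin{nb}
We do not claim that the radiation is a free wave. Formally, its speed differs from $1$ by a quantity of order $1/t$, which is a long range effect.
\end{nb}

\subsection{Outline of the proof}

As in the work of Duyckaerts, Kenig and Merle \cite{DKM}, we show that late time profiles do not radiate, and that such profiles are stationary. Both steps are carried out along the characteristics of the solution.

Section 2 contains the basic estimate, Lemma \ref{lem:ray}. As long as the flux across an outward ray is small, any energy density in excess of $C/r$ is carried along that ray. Absence of radiation therefore gives a pointwise bound on the tail of the energy.

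In Section 3 we prove that this bound forces the solution to be stationary. The linearized equation has the non radiative solution $t/r$, whose energy diverges only logarithmically; this difficulty is already present in \cite{DKMM}. We deal with it by a maximum principle for two Bogomolny variables.

Section 4 shows that no energy remains in the self-similar region. In Section 5 we treat all smaller scales, starting from the outside. Bubbles are extracted as in \cite[Section 3]{C}, with an error that is small in $L^\infty$. The energy between the bubbles is then removed with the virial identity and a variant of the multiplier of \cite{JK}. Section 6 concludes the proof.

\section{Preliminaries}

We write $c=c(\psi)$, $c_0=\min c$, $c_1=\max c$, and
\begin{gather*}
\gamma=\frac{c'}{c},\qquad f=\sin\psi\cos\psi,\qquad V=\frac{\sin^2\psi}{2r},\\
D_\pm=\partial_t\pm c\,\partial_r,\qquad R=D_+\psi,\qquad S=D_-\psi .
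\end{gather*}
By (A),
\begin{equation}\label{flat}
|\gamma|\lesssim|\sin\psi|,\qquad |c-1|\lesssim\sin^2\psi .
\end{equation}
Integral curves of $D_+$ and $D_-$ are called outgoing and incoming rays. A ray is followed \emph{outward} when $r$ increases: forward in time if it is outgoing, backward if it is incoming.

\subsection{Generalized solutions}

For classical solutions, \eqref{qwm} is equivalent to
\begin{equation}\label{RS}
\begin{aligned}
D_-R&=\frac\gamma4(R^2-S^2)+\frac{c(R-S)}{2r}-\frac f{r^2},\\
D_+S&=\frac\gamma4(S^2-R^2)+\frac{c(R-S)}{2r}-\frac f{r^2}.
\end{aligned}
\end{equation}
Set $a=rR^2/4$, $b=rS^2/4$ and
\[
\cE=a+b+V,\qquad k=a+b+\tfrac12rRS,\qquad h=a+b-\tfrac12rRS .
\]
Multiplying \eqref{qwm} by $r\psi_t$, $r\psi_r$ and $rF(\psi)$, for any smooth $F$, gives
\begin{align}
\partial_t\cE&=\partial_r\big(c(a-b)\big),\label{en}\\
\partial_t\frac{a-b}{c}&=\partial_r(a+b-V)-\frac{RS}2-\frac Vr,\label{mom}\\
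\partial_t(rF\psi_t)-\partial_r(rc^2F\psi_r)&=F'k-(F'+\gamma F)h-\frac{Ff}{r}.\label{mult}
\end{align}

\begin{defn}
Let $I$ be an interval and $r_0\ge0$. A \emph{generalized solution} on $I\times(r_0,\infty)$ consists of a bounded continuous function $\psi\in H^1_{\rm loc}$ and two measures $a\ge rR^2/4$, $b\ge rS^2/4$, such that \eqref{en}--\eqref{mult} hold in the sense of distributions, and $\cE(I'\times(r_0,\infty))\le C|I'|$ for all intervals $I'\subset I$.
\end{defn}

The defects are $d_a=a-rR^2/4$, $d_b=b-rS^2/4$ and $d=d_a+d_b$. Thus $k=r\psi_t^2+d$ and $h=rc^2\psi_r^2+d$. With $F=1$, \eqref{mult} is \eqref{qwm} with right-hand side $-\gamma d/r$.

By \eqref{en}--\eqref{mult}, the quantities $\cE$, $(a-b)/c$ and $\psi_t$ have traces at every time, weakly continuous in $t$. The trace $\cE_t$ dominates the energy density of $\vec\psi(t)$. Since $|c(a-b)|\le c_1\cE$,
\begin{equation}\label{fsp}
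\cE_t\big((r+c_1|t-t'|,\infty)\big)\le\cE_{t'}\big((r,\infty)\big).
\end{equation}
With $G(s)=\int_0^sc\,|\sin|$, we have for $r_1<r_2$
\begin{equation}\label{pt}
\begin{gathered}
|G(\psi(t,r_2))-G(\psi(t,r_1))|\le\cE_t((r_1,r_2)),\\
|\psi(t,r_2)-\psi(t,r_1)|^2\lesssim\cE_t((r_1,r_2))\log(r_2/r_1).
\end{gathered}
\end{equation}

\begin{lem}[Compactness]\label{lem:comp}
Consider generalized solutions with $\psi_n$ and the masses of $\cE_{n,t}$ uniformly bounded. A subsequence converges to a generalized solution in the following sense: $\psi_n\to\psi$ locally uniformly, $a_n\rightharpoonup a$, $b_n\rightharpoonup b$, and the above traces converge weakly, locally uniformly in $t$.
\end{lem}

\begin{proof}
The $\psi_n$ are locally uniformly H\"older continuous, and the traces are weakly equicontinuous. Hence all terms in \eqref{en}--\eqref{mult} pass to the limit once we know that $R_nS_n\to RS$ in distributions.

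Let $\varphi$ be a test function and $\chi$ a smooth function. Test \eqref{mult} against $\varphi$ with $F(\psi)=\psi$, then against $\varphi\chi$ with $F=1$, and subtract:
\[
\Big|\iint\varphi\Big(\partial_t\psi_n\,\partial_t(\psi_n-\chi)-c(\psi_n)^2\partial_r\psi_n\,\partial_r(\psi_n-\chi)\Big)r\,dr\,dt\Big|
\le C_\varphi\sup_{\operatorname{supp}\varphi}|\psi_n-\chi| .
\]
Let $n\to\infty$, and then $\chi\to\psi$ locally uniformly and in $H^1_{\rm loc}$.
\end{proof}

\subsection{Regular solutions}

Following Bressan and Zheng \cite{BZ}, we use characteristic coordinates $(u,v)\in\Omega=\{v\ge|u|\}$, in which the equation becomes semilinear. Our unknowns are $t,r,\psi$ and four functions $x,y,\tx,\ty$, subject to
\begin{equation}\label{forms}
dt=\frac{x^2du+\tx^2dv}{\sqrt c},\qquad dr=\sqrt c\,(\tx^2dv-x^2du),\qquad d\psi=\frac{xy\,du+\tx\ty\,dv}{\sqrt{cr}},
\end{equation}
\begin{equation}\label{sys}
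\begin{aligned}
\sqrt c\,x_v&=-\frac{\gamma\,\tx^2}{4\sqrt r}\,y,&\qquad
\sqrt c\,y_v&=\Big(-\frac{\gamma\,\ty^2}{4\sqrt r}+\frac{c\,\tx\ty}{2r}-\frac{f\tx^2}{r^{3/2}}\Big)x,\\
\sqrt c\,\tx_u&=-\frac{\gamma\,x^2}{4\sqrt r}\,\ty,&\qquad
\sqrt c\,\ty_u&=\Big(-\frac{\gamma\,y^2}{4\sqrt r}-\frac{c\,xy}{2r}-\frac{fx^2}{r^{3/2}}\Big)\tx .
\end{aligned}
\end{equation}
Where $x\tx\ne0$, we have $\sqrt r\,S=y/x$ and $\sqrt r\,R=\ty/\tx$, and \eqref{sys} implies \eqref{RS}. The lines $u=\rm const$ are the outgoing rays, and the lines $v=\rm const$ the incoming ones. The enclosed energy $e$ is defined by $e(0,0)=0$ and
\begin{equation}\label{de}
de=\frac{\sqrt c}2\Big(\ty^2+\frac{\sin^2\psi}{r}\tx^2\Big)dv-\frac{\sqrt c}2\Big(y^2+\frac{\sin^2\psi}{r}x^2\Big)du .
\end{equation}
A Lipschitz curve in $\Omega$ is \emph{achronal} if $u$ is non increasing and $v$ is non decreasing along it. On such a curve, $r$ and $e$ are non decreasing.

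\begin{prop}\label{prop:reg}
Let $\e>0$, and let $(\psi_0,\psi_1)$ be smooth, equal to $(0,0)$ for $r\le2\e$ and to $(\ell,0)$ for large $r$. Then \eqref{forms}--\eqref{de} have a smooth solution on $\Omega$, with these data at $t=0$, and with $r=\e$, $\psi=e=0$ on $\{u=v\}$. Moreover:
\begin{enumerate}
\item The map $\Phi=(t,r)$ is proper and onto $[0,\infty)\times[\e,\infty)$, and $\psi$ is constant on its fibers. With $a=\Phi_*(\frac12x^2\ty^2\,du\,dv)$ and $b=\Phi_*(\frac12\tx^2y^2\,du\,dv)$, it is a generalized solution.
\item Each level set of $t$ contains an achronal curve $\Gamma_t$ going from $r=\e$ to $r=\infty$. The measure $\cE_t$ is the image of $de|_{\Gamma_t}$ under $r$, and its mass is $E(\psi_0,\psi_1)$.
\item Let $\varphi\in C_c^\infty((0,\infty)\times[\e,\infty))$. If $F(0)=0$, then \eqref{mult} can be tested against $\varphi$ with no boundary term. If $\varphi\ge0$, then
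\begin{equation}\label{vir}
\iint\varphi\,k\le\iint r\Big(\frac{a-b}c\,\varphi_t-(a+b-V)\varphi_r\Big).
\end{equation}
\end{enumerate}
\end{prop}

The proof is in the Appendix. These are the \emph{regular solutions} with core $\e$; we extend $\psi$ by $0$ for $r<\e$. A \emph{vanishing core solution} is a limit, in the sense of Lemma \ref{lem:comp}, of regular solutions $\psi^m$ such that $\e_m\to0$ and $\|\vec\psi^m(0)-(\psi_0,\psi_1)\|_{H\times L^2}\to0$. Such approximating data exist by density. The existence statement in Theorem \ref{th1} therefore follows from \eqref{pt} and Lemma \ref{lem:comp}.

\subsection{Transport of energy along a ray}

\begin{lem}\label{lem:ray}
There is $\delta_0>0$, depending only on $c$, with the following property. In a regular solution, follow an outgoing ray outward from $p$ to $p'$. If $e(p')-e(p)\le\delta_0$, then
\[
y(p)^2\le\frac{x(p)^2}{r(p)}+2\,y(p')^2 .
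\]
The same holds for $(\tx,\ty)$ along an incoming ray followed outward.
\end{lem}

\begin{proof}
Let $z=x/\sqrt r$, $\tz=\tx/\sqrt r$ and $\sigma=r_v/r=\sqrt c\,\tz^2$. By \eqref{sys},
\[
\sqrt c\,y_v=\Big(-\frac\gamma4\ty^2+\frac c2\tz\ty-f\tz^2\Big)z,\qquad
z_v=-\frac\sigma2z-\frac{\gamma\,\tz^2}{4\sqrt c}\,y .
\]
Now $e_v$ is comparable to $\ty^2+\tz^2\sin^2\psi$, so \eqref{flat} gives
\begin{equation}\label{yz}
|(y^2)_v|\le C|yz|\big(e_v+\sqrt{\sigma e_v}\big),\qquad |(z^2)_v+\sigma z^2|\le C|yz|\sqrt{\sigma e_v}.
\end{equation}
Let $K$ be large, $\delta_0=1/K$, $\theta=1+K(e-e(p))\in[1,2]$, and $\Lambda=\theta y^2-z^2$. Where $\Lambda\ge0$ we have $z^2\le2y^2$, and hence
\[
\Lambda_v\ge Ke_vy^2+\sigma z^2-3C|yz|\sqrt{\sigma e_v}-2C|yz|e_v\ge(K-C')\,e_v\,y^2\ge0 .
\]
So the positive part of $\Lambda$ is non decreasing, which proves the inequality. The incoming case is identical, with $-\partial_u$ in place of $\partial_v$.
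\end{proof}

\begin{cor}\label{cor:ray}
Consider an arc of $\Gamma_t$, from $p_1$ to $p_2$. Assume that the outgoing rays issued from this arc, followed outward, reach an achronal curve on which
\[
e\le e(p_1)+\delta_0\qquad\text{and}\qquad\operatorname{osc}e\le\delta .
\]
Assume the same for the incoming rays, with a second curve. Then
\[
e(p_2)-e(p_1)\le M\Big(\log\frac{r(p_2)}{r(p_1)}+\delta\Big),
\]
where $M$ depends only on $c$.
\end{cor}

\begin{proof}
On the arc, $de\lesssim y^2|du|+\ty^2dv+dr/r$, and $x^2|du|+\tx^2dv\lesssim dr$. On the two terminal curves, $y^2|du|+\ty^2dv\lesssim de$. Integrate the inequalities of Lemma \ref{lem:ray} in $u$ and in $v$ respectively.
\end{proof}

\section{A rigidity theorem}

We call a generalized solution \emph{stationary} if $d=0$ and $\psi$ equals either $\ell$ or $\ell\pm(Q(r/\lambda)-\pi)$, for some $\ell\in\pi\Z$ and $\lambda>0$.

\begin{thm}[Rigidity]\label{th:rig}
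Let $\psi$ be a generalized solution on $\R\times(r_0,\infty)$, and let $X(t,r)=\cE_t((r,\infty))$. Assume that there are $\delta_1,M>0$ such that, for all $t$, the function $\min(X(t,\cdot),\delta_1)$ is $M$-Lipschitz in $\log r$. Then $\psi$ is stationary.
\end{thm}

No condition is imposed at $r=r_0$.

\begin{proof}
By \eqref{fsp}, $\min(X,\delta_1)$ is locally Lipschitz in $(t,r)$. On the open set $\{X<\delta_1\}$ we have $\cE\le M/r$. There $\psi$ is locally Lipschitz, rays are unique, and by \eqref{en} and \eqref{fsp},
\begin{equation}\label{DX}
D_+X=-c(2a+V),\qquad D_-X=c(2b+V).
\end{equation}
In particular $X$ is non increasing along outward rays.

Let $\eta>0$ be small in terms of $c$, $M$ and $\delta_1$. Below, constants may depend on $c$ and $M$, but not on $\eta$. Fix $\rho>r_0$ with $X(0,\rho)<\eta^2$, and let $\cD$ be the region to the right of the two outward rays issued from $(0,\rho)$. Outward rays do not leave $\cD$, and $X<\eta^2$ on $\cD$. By \eqref{pt}, after subtracting a multiple of $\pi$ from $\psi$,
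\begin{equation}\label{small}
|\psi|\lesssim\eta,\qquad |c-1|\lesssim\eta^2,\qquad |t|\le(1+C\eta^2)\,r\qquad\text{on }\cD .
\end{equation}
We set, on the whole of $\R\times(r_0,\infty)$,
\[
w=c\psi_r+\frac{\sin\psi}r,\qquad q=\cos\psi-\gamma\sin\psi .
\]
In Steps 1 to 3 we prove that $d=\psi_t=w=0$ on $\cD$. Transport equations are used along almost every ray, which is legitimate since $c$ is locally Lipschitz there.

\medskip
\emph{Step 1.} There is no defect in $\cD$.

The equations \eqref{RS} hold with the additional term $-\gamma d/r$. By the chain rule, $rR^2/4$ and $rS^2/4$ satisfy \eqref{en} and \eqref{mom} with the additional sources $-\gamma\psi_td$ and $-\gamma\psi_rd$. Subtracting,
\[
\partial_td-\partial_r\big(c(d_a-d_b)\big)=\gamma\psi_t\,d,\qquad
\partial_t\frac{d_a-d_b}c-\partial_rd=\gamma\psi_r\,d .
\]
Equivalently, $D_-d_a=\gamma R\,d_a$ and $D_+d_b=\gamma S\,d_b$. Since $|\gamma R|+|\gamma S|\lesssim\eta/r$, a non zero defect decays no faster than $r^{-C\eta}$ along the corresponding outward ray. But $d\le M/r$. Hence $d=0$ on $\cD$.

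\medskip
\emph{Step 2.} A square summable bound.

In $\cD$ we now have
\[
\psi_{tt}=c\,w_r+\frac{c-\cos\psi}r\,w,\qquad w_t=c\,\psi_{tr}+\gamma\psi_tw+\frac qr\,\psi_t .
\]
The functions $\alpha=r(\psi_t+w)$ and $\beta=r(\psi_t-w)$ are bounded. Parametrize rays by $\tau=\log r$. Along incoming and outgoing rays respectively,
\[
\frac{d\alpha}{d\tau}=\kappa_-(\alpha-\beta)+\nu\alpha,\qquad
\frac{d\beta}{d\tau}=\kappa_+(\beta-\alpha)+\nu\beta,
\]
where
\[
\kappa_\pm=\frac{q+\cos\psi-c}{2c}\pm\frac{\gamma(\alpha+\beta)}{4c}=\frac12+O(\eta),\qquad \nu=1-\frac qc=O(\psi^2).
\]
As $\alpha$ is bounded, we may integrate from infinity along the incoming ray:
\begin{equation}\label{rep}
\alpha(\tau_0)=\int_{\tau_0}^\infty\kappa_-\exp\Big(-\int_{\tau_0}^\tau(\kappa_-+\nu)\Big)\,\beta\,d\tau .
\end{equation}
The symmetric formula expresses $\beta$ in terms of $\alpha$ along the outgoing ray. Both kernels are at most $K_1(\tau-\tau_0)$, where $K_1(s)=e^{-s/3}$.

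Let $m(\tau)$ be the essential supremum of $\max(|\alpha|,|\beta|)$ on $\cD\cap\{r=e^\tau\}$. We claim that
\begin{equation}\label{ml2}
m\in L^2(\log\rho,\infty),\qquad m(\tau)\to0\quad\text{as }\tau\to\infty .
\end{equation}

Take $(t,r)\in\cD$ with $t\ge0$ and $r=e^\tau$. Let $(t',r')$ be the point of its incoming ray with $r'=re^s$. If $s\in I_\eta:=[2\eta,\log\frac1{2\eta}]$, then \eqref{small} gives $|t'|\le(1-\eta)r'$. Such a point lies on an outward ray issued from $\{0\}\times[\max(\rho,\eta r/2),\infty)$. Using also \eqref{fsp},
\[
X(0,Cr/\eta)\le X(t',r')\le X\big(0,\max(\rho,\eta r/2)\big).
\]
Let $\mu(\tau)^2$ be the difference of the two outer members. Since $\cE_0$ is finite, $\mu\in L^2$ and $\mu(\tau)\to0$. Along the incoming ray, \eqref{DX} gives
\[
|dX/ds|=\tfrac12(r'^2S^2+\sin^2\psi)\ge\tfrac14\beta^2,
\]
so $\int_{I_\eta}\beta^2\,ds\le4\mu(\tau)^2$.

Write $K\star m(\tau)=\int_0^\infty K(s)m(\tau+s)\,ds$, and let $K_0$ be the restriction of $K_1$ to the complement of $I_\eta$. By \eqref{rep},
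\[
|\alpha|\le C\mu+K_0\star m\qquad\text{on }\cD\cap\{t\ge0\}.
\]
An outgoing ray followed outward stays in $\{t\ge0\}$. Hence $|\beta|\le K_1\star(C\mu+K_0\star m)$ on the same set. For $t\le0$ the roles of $\alpha$ and $\beta$ are exchanged. Therefore
\[
m\le(1+K_1\star)(C\mu+K_0\star m).
\]
Now $\|K_0\|_{L^1}\lesssim\eta^{1/3}$ and $m$ is bounded. Iterating, $m$ is dominated by the convolution of $\mu$ with a finite measure. This proves \eqref{ml2}.

\medskip
\emph{Step 3.} A maximum principle.

We have $|\psi_t|\le m/r$, so $|\psi(t,r)|\le|\psi(0,r)|+2m(\log r)$ on $\cD$. Also $\psi(0,\cdot)\in L^2((\rho,\infty),dr/r)$. Hence $|\nu|\le\bar\nu(\tau)$ for some $\bar\nu\in L^1$. Let $W(\tau)=\exp(-\int_\tau^\infty\bar\nu)$. Then \eqref{rep} yields
\[
W(\tau_0)|\alpha(\tau_0)|\le\int_{\tau_0}^\infty\kappa_-\exp\Big(-\int_{\tau_0}^\tau\kappa_-\Big)W(\tau)\,m(\tau)\,d\tau ,
\]
and likewise for $\beta$. This kernel is a probability density, and it gives mass at least $1/3$ to $[\tau_0+1,\infty)$. So $N(\tau)=\operatorname{ess\,sup}_{[\tau,\infty)}Wm$ satisfies
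\[
N(\tau)\le\tfrac23N(\tau)+\tfrac13N(\tau+1).
\]
Thus $N(\tau)\le N(\tau+1)$, and $N\equiv0$ by \eqref{ml2}. We have shown that $\psi_t=w=0$ on $\cD$.

\medskip
\emph{Step 4.} Continuation toward the axis.

Steps 1 to 3 apply at any point $(t,\rho)$ where $X<\eta^2$. Any two of the corresponding regions overlap for large $r$. So in all of them $\psi$ equals the same stationary solution $\psi_*$, determined by the ODE $w=0$.

Let $\rho(t)=\inf\{\rho>r_0: X(t,\rho)<\eta^2\}$. If $\rho(t)>r_0$, the energy of $\psi_*$ on $(\rho(t),\infty)$ equals $\eta^2$. Hence $\rho(t)$ is bounded by some $\rho_*$, and the measure
\[
\mathcal B=\tfrac12r(\psi_t^2+w^2)+d=\cE+c\sin\psi\,\psi_r
\]
vanishes on $\R\times(\rho_*,\infty)$.

Let $P=(a-b+\psi_t\sin\psi)/c=(r\psi_tw+d_a-d_b)/c$, so that $|P|\le\mathcal B/c_0$. Take \eqref{mult} with $F=\sin\psi/c$, divide by $r$, and add \eqref{mom}. This gives, on $\R\times(r_0,\infty)$,
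\[
\partial_tP-\partial_r\mathcal B=\Big(\frac qc-\frac12\Big)\psi_t^2+\Big(\frac12-\frac{\cos\psi}c\Big)w^2-\frac{\gamma\sin\psi}{cr}\,d .
\]
The right-hand side is bounded in absolute value by $C\mathcal B/r$. We test against
\[
\varphi=r^{C+1}\,\chi_1(r)\,\chi_2\big(r-c_0\sqrt{1+t^2}\big),
\]
where $\chi_1,\chi_2\ge0$ are smooth and non decreasing, $\chi_1$ vanishes near $r_0$, and $\chi_2$ vanishes near $-\infty$. Since $\varphi_r-|\varphi_t|/c_0\ge(C+1)\varphi/r$, we obtain
\[
(C+1)\iint\frac\varphi r\,\mathcal B\le C\iint\frac\varphi r\,\mathcal B<\infty .
\]
As $\chi_1$ and $\chi_2$ are arbitrary, $\mathcal B=0$ everywhere, and $\psi$ is stationary.
\end{proof}

\section{The self-similar region and the wave zone}

Let $\psi=\lim\psi^m$ be a vanishing core solution; we may assume $E_0>0$. Set
\[
E^m(t,r)=\cE^m_t([\e_m,r]),\qquad E(t,r)=E_0-\cE_t((r,\infty)).
\]
By \eqref{fsp}, no energy is lost at infinity as $m\to\infty$. So $E^m(t,r)\to E(t,r)$ whenever $E(t,\cdot)$ is continuous at $r$.

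For each pair of rationals $t_0>0$ and $L\in(0,E_0)$, and for $m$ large, choose a point $p^m(t_0,L)\in\Gamma^m_{t_0}$ where $e=L$. On the outgoing ray issued from this point, let $\xi^m(t)$ be the radius, and $e^m(t)$ the largest value of $e$, at time $t\ge t_0$. After a diagonal extraction, for every pair $(t_0,L)$, $\xi^m\to\xi$ locally uniformly and $e^m\to e$ pointwise. We call $(\xi,e)$ a \emph{limit ray}. The function $e$ is non decreasing, and for $t\ge t_0+1$,
\begin{equation}\label{side}
E(t,r)\le e(t)\quad\text{if }r<\xi(t),\qquad E(t,r)\ge e(t-1)\quad\text{if }r>\xi(t).
\end{equation}
Define
\[
E_*=\inf\{e(\infty):(\xi,e)\text{ is a limit ray}\}.
\]

\begin{lem}\label{lem:limray}
On every limit ray, $\psi(t,\xi(t))\to\ell$ and $\xi(t)/t\to1$ as $t\to+\infty$.
\end{lem}

\begin{proof}
By \eqref{forms} and \eqref{de}, on an outgoing ray of $\psi^m$ we have $|dG(\psi)|\le de$ and $\sin^2\psi\,dt/r\lesssim de$. Hence on a limit ray, $G(\psi)$ has bounded variation and $\int^\infty\sin^2\psi\,dt/t<\infty$. So $\psi$ tends to some $\ell'\in\pi\Z$, and $\xi'=c\to1$.

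The second bound in \eqref{pt} shows that $\ell'$ is the same for all limit rays. For $L$ close to $E_0$, the energy to the right of the ray is small, and the first bound gives $\ell'=\ell$.
\end{proof}

\begin{prop}\label{prop:ss}
Let $0<\delta<1/2$. As $t\to+\infty$,
\begin{gather*}
\sup_{\delta t\le r\le(1-\delta)t}|E(t,r)-E_*|\to0,\qquad E(t,(1+\delta)t)\to E_0,\\
\sup_{r\ge\delta t}|\psi(t,r)-\ell|\to0,\qquad\int_{\delta t}^\infty(\psi_t+\psi_r)^2\,r\,dr\to0 .
\end{gather*}
\end{prop}

\begin{proof}
The second limit follows from \eqref{side} and Lemma \ref{lem:limray}, by taking $L$ close to $E_0$.

\medskip
\emph{Step 1.} Let $Y=\min(\max(E,E_*-\delta_0/2),E_*)$ and $0<\eta<\delta_0/4$. We claim that for all large rational $t_0$, and all $r_1<r_2$,
\begin{equation}\label{almost}
Y(t_0,r_2)-Y(t_0,r_1)\le M\log(r_2/r_1)+C\eta .
\end{equation}

Fix a limit ray $(\bar\xi,\bar e)$ with $\bar e(\infty)<E_*+\eta$. It is the limit of rays $\{u=\bar u_m\}$ of $\psi^m$. Choose $T$ with $\bar e(T)>E_*-\eta$, and let $t_0$ be rational and much larger than $T$. Let $L_1<L_2$ be positive rationals in $[E_*-\delta_0/2,E_*-\eta]$. We apply Corollary \ref{cor:ray} to the arc of $\Gamma^m_{t_0}$ from $p^m(t_0,L_1)$ to $p^m(t_0,L_2)$. For large $m$ we have $L_2<\bar e^m(T)$, so this arc lies in $\{u\ge\bar u_m\}$.

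Consider the outgoing rays. By definition of $E_*$, on the limit ray attached to $(t_0,L_1)$ we have $e(t_1-1)>E_*-\eta$ for some $t_1$. The outgoing rays from the arc stay in $\{u\ge\bar u_m\}$. For large $m$, they therefore reach $\Gamma^m_{t_1}$ on an arc where
\[
E_*-\eta\le e\le\bar e^m(t_1)\le E_*+\eta .
\]

Consider the incoming rays. Followed outward, they meet $\{u=\bar u_m\}$ at times $t'\le t_0$ such that $c_0(t_0-t')\le\bar\xi^m(t')$. Since $t_0$ is large, $t'>T$. So again $E_*-\eta\le e\le E_*+\eta$ on this terminal curve.

Corollary \ref{cor:ray} thus applies with $\delta=2\eta$. If $E^m(t_0,r_1)<L_1<L_2<E^m(t_0,r_2)$, the arc lies in $r_1\le r\le r_2$, and so $L_2-L_1\le M\log(r_2/r_1)+2M\eta$. Letting $m\to\infty$ and optimizing in $L_1,L_2$ gives \eqref{almost}.

\medskip
\emph{Step 2.} Blow-down limits.

Let $T_n\to\infty$. Along a subsequence, $\psi(T_nt,T_nr)$ converges to a generalized solution $\psi_\infty$ on $(0,\infty)^2$. Let $E_\infty(t,r)=E_0-\cE_{\infty,t}((r,\infty))$. By Lemma \ref{lem:limray} and \eqref{side},
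\[
\psi_\infty=\ell\ \text{ for }r\ge t,\qquad E_\infty=E_0\ \text{ for }r>t,\qquad E_\infty\le E_*\ \text{ for }r<t .
\]
By Step 1, $\min(\max(E_\infty,E_*-\delta_0/2),E_*)$ is $M$-Lipschitz in $\log r$ for every $t>0$. In particular $E_\infty(t,r)\to E_*$ as $r\uparrow t$.

Keep $(\psi_\infty,a,b)$ in $\{0<r<t\}$, and extend it by $(\ell,0,0)$ to the rest of $\R\times(0,\infty)$. We claim that this is a generalized solution. Work in a compact range of positive times, where $s=t-r>0$ is small. There $a$ and $b$ are bounded, and
\[
\psi_\infty-\ell=O(s),\qquad E_*-E_\infty=O(s).
\]
It follows that $(\partial_t+\partial_r)E_\infty=2a+O(s^2)$. Hence, as $s_0\to0$,
\[
\frac1{s_0}\iint_{0<s<s_0}a=O(s_0),\qquad\frac1{s_0}\iint_{0<s<s_0}|R|=O(\sqrt{s_0}).
\]
Multiply \eqref{en}, \eqref{mom} and \eqref{mult} by a cutoff $\chi(s/s_0)$ which vanishes near $s\le0$ and equals $1$ for $s\ge s_0$. The resulting errors are $s_0^{-1}\chi'$ times $2a+O(s_0)$, $2a+O(s_0)$ and $rFR+O(s_0)$ respectively. They tend to $0$, which proves the claim.

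The extended solution satisfies the assumption of Theorem \ref{th:rig} with $\delta_1=\delta_0/2$, and equals $\ell$ for $t<0$. So it is identically $(\ell,0,0)$. This means that $\psi_\infty\equiv\ell$, and that $E_\infty=E_*$ for $0<r<t$. The first and third limits follow, with \eqref{pt} covering $r\ge2t$.

Finally, $\cE_{\infty,t}$ is a constant point mass at $r=t$, and $c=1$. So \eqref{en} forces $a=0$ in the blow-down limit. The trace of $\cE+c\cdot(a-b)/c$ at any time dominates $rR^2/2$, and traces converge by Lemma \ref{lem:comp}. This gives the fourth limit.
\end{proof}

\section{Bubble decomposition for a sequence of regular solutions}

Given signs $\iota=(\iota_1,\dots,\iota_J)$ and scales $\lambda=(\lambda_1,\dots,\lambda_J)$, we write
\[
\mathcal Q(\iota,\lambda)=\ell+\sum_{j=1}^J\iota_j\big(Q(\cdot/\lambda_j)-\pi\big).
\]

\begin{thm}[Bubble decomposition]\label{th:bub}
Let $\psi_n$ be regular solutions with bounded energies and cores $\e_n\to0$. Let $E_n(t,r)=\cE_{n,t}([\e_n,r])$. Assume that, locally uniformly in $\{0<r<t\}$,
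\begin{equation}\label{hyp}
\psi_n\to\ell,\qquad E_n\to E_* .
\end{equation}
Then $E_*=JE(Q)$ for an integer $J\ge0$. For large $n$, there are signs $\iota_n\in\{\pm1\}^J$, independent of $t$, with $\pi\sum_j\iota_{j,n}=\ell$, and scales $\lambda_n(t)$, such that
\[
\sup_{t\in[1,2]}\Big(\big\|\vec\psi_n(t)-(\mathcal Q(\iota_n,\lambda_n(t)),0)\big\|_{H\times L^2((0,1/2))}+\sum_{j=1}^J\frac{\lambda_{j,n}(t)}{\lambda_{j-1,n}(t)}\Big)\to0,
\]
where $\lambda_{0,n}=1$.
\end{thm}

\begin{proof}
Fix times $t_n\in[1,2]$. Let $\lambda_n\to0$ with $\lambda_n\ge\e_n$. Along a subsequence, $\psi_n(t_n+\lambda_nt,\lambda_nr)$ converges to a generalized solution on $\R\times(r_0,\infty)$, where $r_0=\lim\e_n/\lambda_n$. We call it a \emph{profile}. Extracting further, we define its \emph{level}
\[
L=\lim_{r\to\infty}\lim_{n\to\infty}E_n(t_n,\lambda_nr).
\]
By \eqref{fsp} and conservation of energy, for every $t$ and almost every $r$,
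\begin{equation}\label{level}
E_n(t_n+\lambda_nt,\lambda_nr)\to L-X(t,r),
\end{equation}
where $X$ is the exterior energy of the profile.

\medskip
\emph{Step 1.} Every profile is stationary.

Suppose not. Let $L^\sharp$ be the supremum of the levels of non stationary profiles, over all scales and subsequences. Choose such a profile, with scale $\lambda_n$ and level $L>L^\sharp-\delta_0/4$. Let
\[
\sigma_n=\sup\{r\le1/2:E_n(t_n,r)\le L+\delta_0/2\}.
\]
Then $\sigma_n/\lambda_n\to\infty$. Along a subsequence, there are two cases. Either $\sigma_n$ is bounded below, and \eqref{hyp} applies at that scale. Or $\sigma_n\to0$; then the profile at scale $\sigma_n$ has level at least $L+\delta_0/2>L^\sharp$, so it is stationary.

In both cases, the limiting energy on $[c_0s/2,2c_1s]$ at times $\pm s$, in the units of $\sigma_n$, tends to $0$ with $s$. By a diagonal argument, there are $\rho_n$ with $\lambda_n\ll\rho_n\ll\sigma_n$ such that
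\begin{equation}\label{quiet}
\cE_{n,t_n\pm\rho_n}\big([c_0\rho_n/2,2c_1\rho_n]\big)\to0 .
\end{equation}
Moreover, by \eqref{fsp},
\begin{equation}\label{top}
E_n(t_n\pm\rho_n,2c_1\rho_n)\le E_n(t_n,3c_1\rho_n)\le L+\delta_0/2 .
\end{equation}

Fix $t\in\R$ and $L-\delta_0/2\le L_1<L_2<L$, with $L_1>0$. Consider an arc of $\Gamma_{t_n+\lambda_nt}$ along which $e$ goes from $L_1$ to $L_2$. By \eqref{level}, it lies in $r\lesssim\lambda_n$. Its outward rays therefore reach $\Gamma_{t_n\pm\rho_n}$ in the range $c_0\rho_n/2\le r\le2c_1\rho_n$. By \eqref{quiet} and \eqref{top}, Corollary \ref{cor:ray} applies with $\delta=o(1)$.

Letting $n\to\infty$, we see that $\min(X(t,\cdot),\delta_0/2)$ is $M$-Lipschitz in $\log r$. By Theorem \ref{th:rig}, the profile is stationary, a contradiction.

If $r_0>0$, the profile vanishes at $r=r_0$ by \eqref{pt}. Being stationary, it is then constant.

\medskip
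\emph{Step 2.} Decomposition in $L^\infty$.

Suppose that $|\sin\psi_n(t_n,r_n)|$ is bounded below, for some $r_n\le1/2$. Then $r_n\to0$ by \eqref{hyp}. By Step 1, the profile at scale $r_n$ is a full bubble, with energy $E(Q)$. We select such scales one at a time, each with ratio tending to $0$ or $\infty$ with the previous ones. As the energy is bounded, the selection stops.

We obtain a subsequence, an integer $J$, signs $\iota$ and scales $\lambda_{J,n}\ll\dots\ll\lambda_{1,n}\ll1$. Let $A_{n,K}=\bigcup_j[\lambda_{j,n}/K,K\lambda_{j,n}]$. By maximality,
\begin{equation}\label{neck}
\lim_{K\to\infty}\limsup_{n\to\infty}\ \sup_{(0,1/2]\setminus A_{n,K}}|\sin\psi_n(t_n)|=0 .
\end{equation}
Hence $\psi_n(t_n)-\mathcal Q(\iota,\lambda_n)\to0$ uniformly on $(0,1/2]$. At $r=0$ this gives $\pi\sum\iota_j=\ell$.

On $A_{n,K}$, the rescaled energy measures converge to those of the bubbles. So the convergence there also holds in $H\times L^2$, and
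\begin{equation}\label{rest}
\lim_{K\to\infty}\lim_{n\to\infty}\cE_{n,t_n}\big((0,1/2]\setminus A_{n,K}\big)=E_*-JE(Q)\ge0 .
\end{equation}

The times $t_n$ were arbitrary. So for large $n$ and all $t\in[1,2]$, the function $\psi_n(t)$ is uniformly close on $(0,1/2]$ to some $\mathcal Q(\iota,\lambda)$ with small, well separated scales. The pair $(J,\iota)$ can be read from any function within $1/10$ of $\mathcal Q(\iota,\lambda)$: list the successive distinct multiples of $\pi$ which that function approaches within $\pi/4$. Since $\psi_n$ is uniformly continuous on $[1,2]\times[0,1/2]$, the pair $(J,\iota)$ does not depend on $t\in[1,2]$.

\medskip
\emph{Step 3.} There is no energy between the bubbles.

Work along any subsequence on which $J$ is constant. Let $\varphi=\varphi_0(t)\chi(r)\ge0$ be smooth, with $\varphi_0$ supported in $(1,2)$ and of integral $1$, $\chi=1$ on $[0,1/4]$, and $\chi=0$ on $[1/2,\infty)$. By \eqref{hyp},
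\begin{equation}\label{first}
\sup_{t\in[1,2]}\int_0^{1/2}r\,d\cE_{n,t}\to0 .
\end{equation}
So \eqref{vir} gives $\iint\varphi\,k_n\to0$.

Next take $F=f/c$ in \eqref{mult}. We have $F'+\gamma F=\cos(2\psi)/c$ and $h=2\cE-2V-k$. Therefore
\[
\partial_t(rF\psi_t)-\partial_r(rc^2F\psi_r)=O(k)-\frac2c\big(\cos(2\psi)\,\cE+\sin^2\psi\,V\big).
\]
Test against $\varphi$. Since $r|F|(|\psi_t|+|\psi_r|)\lesssim r\,\cE$, the left-hand side tends to $0$ by \eqref{first}. Hence
\begin{equation}\label{avg}
\int\varphi_0(t)\,\mathcal N_n(t)\,dt\to0,\qquad
\mathcal N_n(t):=\int\frac\chi c\big(\cos(2\psi_n)\,d\cE_{n,t}+\sin^2\psi_n\,V_n\,dr\big).
\end{equation}

For a bubble, $\cE=2V$ and $dr/r=c\,dQ/\sin Q$. Its contribution to $\mathcal N_n$ tends to
\[
\int_0^\pi\big(\cos2Q+\tfrac12\sin^2Q\big)\sin Q\,dQ=0 .
\]
Outside $A_{n,K}$ we have $\cos(2\psi_n)\ge1/2$ by \eqref{neck}. So \eqref{rest}, applied to arbitrary times $t_n$, gives
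\[
\liminf_{n\to\infty}\inf_{t\in[1,2]}\mathcal N_n(t)\ge\frac{E_*-JE(Q)}{2c_1}.
\]
With \eqref{avg}, this shows that $E_*=JE(Q)$. In particular $J$ does not depend on the subsequence.

The limit in \eqref{rest} is thus zero for every choice of $t_n$. On each component of $(0,1/2]\setminus A_{n,K}$, the function $\psi_n(t_n)$ is uniformly close to a multiple of $\pi$. There the energy controls the $H\times L^2$ distance to this constant. The same distance is small for $\mathcal Q(\iota,\lambda_n)$ when $K$ is large. Together with the convergence on $A_{n,K}$, this completes the proof.
\end{proof}

\section{Proof of the Main Theorem}

Existence was established in Section 2.2. Let $\psi=\lim\psi^m$ and $E_*$ be as in Section 4.

\subsection{Inside the cone}

The convergence in Lemma \ref{lem:comp} is locally uniform in time. So by Proposition \ref{prop:ss}, we can choose integers $m(T)$ with the following property: if $T_n\to\infty$ and $m_n\ge m(T_n)$, then the regular solutions $\psi^{m_n}(T_nt,T_nr)$ satisfy \eqref{hyp}.

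By Theorem \ref{th:bub}, $E_*=JE(Q)$, and there is $\delta(T)\to0$ such that, for $T$ large, $m\ge m(T)$ and $t\in[T,2T]$,
\begin{equation}\label{fin}
\big\|\vec\psi^m(t)-(\mathcal Q(\iota^m,\lambda^m(t)),0)\big\|_{H\times L^2((0,T/2))}\le\delta(T),\qquad\lambda^m_j(t)\le\delta(T)\,\lambda^m_{j-1}(t).
\end{equation}
Here $\lambda^m_0=T$, and the signs $\iota^m$ do not depend on $t\in[T,2T]$.

Fix $T_0$ large, and use the values $T=2^iT_0$. Pass to a subsequence of $m$ on which the signs for $[T_0,2T_0]$ are constant, equal to $\iota$. The signs are determined by $\psi^m(t)$, so they agree on consecutive intervals. Thus for each $t\ge T_0$, \eqref{fin} holds with $\iota^m=\iota$ for all large $m$.

For this fixed $t$, extract so that $\lambda^m_j(t)\to\lambda_j(t)\ge0$. The scales $\lambda_j(t)$ satisfy the inequalities in \eqref{fin}. By weak lower semicontinuity,
\begin{equation}\label{inner}
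\big\|\vec\psi(t)-(\mathcal Q(\iota,\lambda(t)),0)\big\|_{H\times L^2((0,t/4))}\to0\qquad\text{as }t\to+\infty .
\end{equation}

\subsection{The radiation}

By Proposition \ref{prop:ss}, we can choose $\omega(t)=o(t)$ so large that
\[
\cE_t\big(\{r\ge t/4,\ |r-t|\ge\omega/2\}\big)\to0,\qquad\frac t\omega\,\sup_{r\ge t/4}|\psi(t,r)-\ell|^2\to0 .
\]
Let $\chi$ be a cutoff equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Define
\[
(\phi_0,\phi_1)=\chi\Big(\frac{r-t}{\omega}\Big)\,(\psi-\ell,\psi_t).
\]
By the choice of $\omega$, the term where $\partial_r$ falls on $\chi$ tends to $0$ in $L^2(rdr)$. On $(t/4,\infty)$, both $\vec\psi-(\ell,0)-(\phi_0,\phi_1)$ and $(\mathcal Q(\iota,\lambda(t))-\ell,0)$ therefore tend to $0$ in $H\times L^2$. With \eqref{inner}, this proves (1). Statements (2) and (3) follow from Proposition \ref{prop:ss} and $E_*=JE(Q)$. \qed

\appendix

\section{Proof of Proposition \ref{prop:reg}}

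The construction follows the scheme of \cite{BZ}.

\medskip
\emph{Step 1.} Local solution.

Consider \eqref{sys}, together with $r_u=-\sqrt c\,x^2$ and $\psi_u=xy/\sqrt{cr}$. This is a diagonal semilinear hyperbolic system. On $\{u+v=0\}$ we prescribe
\[
r=\e+2v,\quad\psi=\psi_0(r),\quad x=\tx=c^{-1/4},\quad y=\sqrt r\,S\,x,\quad\ty=\sqrt r\,R\,\tx,
\]
with $R,S$ computed from the data. On $\{u=v\}$ we prescribe $x=\tx$ and $y=-\ty$. Near the corner, the data are those of the solution $\psi=0$, so all compatibility conditions hold. By iteration along characteristics, a smooth solution exists, and it continues as long as the unknowns and $1/r$ remain locally bounded.

A direct computation shows that if $dr$ and $d\psi$ are given by \eqref{forms}, then \eqref{sys} makes the four forms in \eqref{forms} and \eqref{de} closed. Without this assumption, the same computation gives a linear homogeneous ODE in $u$ for
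\[
r_v-\sqrt c\,\tx^2\qquad\text{and}\qquad\psi_v-\tx\ty/\sqrt{cr}.
\]
These quantities vanish initially, hence everywhere. So $t$ and $e$ are well defined. The boundary conditions give $r=\e$ and $\psi=e=0$ on $\{u=v\}$.

\medskip
\emph{Step 2.} Global solution.

By monotonicity, $\e\le r\le\e+2v$ and $0\le e\le E(\psi_0,\psi_1)$. By \eqref{yz} and its analogue for $(\ty,\tz)$,
\[
|(y^2+z^2)_v|\lesssim\Big(e_v+\frac{r_v}r\Big)(y^2+z^2),\qquad
|(\ty^2+\tz^2)_u|\lesssim\Big(|e_u|+\frac{|r_u|}r\Big)(\ty^2+\tz^2).
\]
Gronwall's lemma bounds first $(\tx,\ty)$, and then $(x,y)$, on bounded subsets of $\Omega$. So the solution exists on all of $\Omega$.

Along an incoming ray, $\e+2v\le r+c_1t$. Hence $\Phi$ is proper. For $u\ge0$ we also have $r\le\e+c_1t$, so $t\to\infty$ on each line $v-u=\rm const$. Let $\Gamma_{t_0}$ consist of the first point of each such line where $t=t_0$. As $t$ is non decreasing in $u$ and in $v$, this is an achronal curve. On it, $r$ goes from $\e$ to $\infty$, so $\Phi$ is onto.

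\medskip
\emph{Step 3.} Return to the variables $(t,r)$.

Suppose $\Phi(p)=\Phi(p')$. On the segment $[p,p']$, either $t$ or $r$ is monotone, and therefore constant. So $x\,du=\tx\,dv=0$ on the segment, and both $\Phi$ and $\psi$ are constant on it. It follows that $\psi$ is a continuous function of $(t,r)$, and that regular values of $\Phi$ have exactly one preimage.

The Jacobian of $\Phi$ is $2x^2\tx^2$. The forms $d\psi\wedge dt$ and $d\psi\wedge dr$ also vanish where $x\tx=0$. By the area formula, the weak derivatives of $\psi$ are therefore given almost everywhere by $\sqrt r\,S=y/x$ and $\sqrt r\,R=\ty/\tx$. Hence $a\ge rR^2/4$ and $b\ge rS^2/4$.

The laws \eqref{en}, \eqref{mom} and \eqref{mult} prescribe the exterior derivatives of $de$ and of the smooth forms
\[
\varpi=\frac1{2\sqrt c}\Big(y^2-\frac{\sin^2\psi}rx^2\Big)du+\frac1{2\sqrt c}\Big(\ty^2-\frac{\sin^2\psi}r\tx^2\Big)dv,\qquad
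\sqrt{cr}\,F\,(\tx\ty\,dv-xy\,du).
\]
After substituting \eqref{forms} and \eqref{sys}, these prescriptions are polynomial identities in $(x,y,\tx,\ty)$. They hold for $x\tx\ne0$ by the classical computation, so they always hold.

Pulling test functions back by $\Phi$ and applying Stokes' theorem gives (1) and (2). On $\{u=v\}$, the last form vanishes if $F(0)=0$, while $\varpi=y^2du\ge0$. Finally, \eqref{mom} multiplied by $r$ reads
\[
\partial_t\Big(r\,\frac{a-b}c\Big)=\partial_r\big(r(a+b-V)\big)-k .
\]
Testing against $\varphi\ge0$ and dropping the boundary term $\e\int\varphi\,\varpi\ge0$ gives \eqref{vir}. This proves (3). \qed

\end{document}
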